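\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pl}[1]{\mathcal{P}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\spref}{\sqsubset}
\newcommand{\init}{m_{\mathsf{init}}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\Lose}{\mathsf{Lose}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Games Where You Can Play Optimally\\ with Your One-Player Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In antagonistic games on finite graphs, it is usually much easier to find how much memory a player needs when he plays alone than when he faces an opponent. Bouyer, Le Roux, Oualhadj, Randour and Vandenhove characterized the preference relations for which one memory skeleton lets both players play optimally. They deduced a lifting theorem: if skeletons $\M_1$ and $\M_2$ suffice for the two players in their respective one-player games, then the product $\M_1\otimes\M_2$ suffices in two-player games.

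We prove that the product is unnecessary: each player can play optimally in all two-player games with his own skeleton. This is best possible, and it characterizes all the \emph{pairs} of skeletons that suffice for a preference relation. It extends the one-sided lift of Casares and Ohlmann from memoryless strategies to arbitrary skeletons, and beyond $\omega$-regular objectives.

We also show that skeletons cannot be replaced by general memory, which reads edges instead of colors. For one objective, six states of general memory suffice in all one-player games, while a two-player game requires infinite memory. For another, two states suffice for both players in all games, while no skeleton does. This answers three questions of Kozachinskiy.
\end{abstract}

\section{Introduction}

\paragraph{Memory in games on graphs.} A reactive system and its environment can be modeled as two players, $\Pl1$ and $\Pl2$, who move a pebble along the colored edges of a finite graph. The specification is a \emph{preference relation} on infinite sequences of colors. A strategy of $\Pl1$ describes a controller, and the memory of the strategy measures the size of this controller. One therefore wants to know, for a given preference relation, which memory structures are enough to play optimally.

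\paragraph{One-to-two-player lifts.} Gimbert and Zielonka~\cite{GZ05} proved that if both players have memoryless optimal strategies in their one-player games, then they have such strategies in two-player games. Bouyer et al.~\cite{BLORV22} extended this to \emph{memory skeletons}: finite automata that read colors and do not depend on the arena. Their main theorem states that a skeleton $\M$ suffices for both players if and only if the preference relation and its inverse are \emph{$\M$-monotone} and \emph{$\M$-selective}. Their lifting corollary follows: from skeletons $\M_1$ and $\M_2$ for the one-player games, one obtains the skeleton $\M_1\otimes\M_2$ for the two-player games.

\paragraph{The price of the product.} These results treat the two players together, although their needs often differ. For a Rabin objective, $\Pl1$ needs no memory, whereas the memory of $\Pl2$ grows with the number of Rabin pairs. The lifting corollary charges $\Pl1$ for all of it. The product is built into the proof of~\cite{BLORV22}, an induction in which both players must be memoryless on the same arena. Moreover, no lift holds without an assumption on the opponent (Proposition~\ref{prop:free}).

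\paragraph{Outline of our contributions.} Our main result (Theorem~\ref{thm:main}) removes the product. Informally:
\begin{center}
\emph{if the opponent has some skeleton for his one-player games, then a player\\ needs exactly the same skeletons in two-player games as in one-player games.}
\end{center}
Thus $\M$-monotony and $\M$-selectivity of a player's own relation characterize the skeletons that suffice for him. The size bound drops from $|\M_1|\cdot|\M_2|$ to $|\M_i|$ for $\Pl i$, and nothing smaller is possible. For $\omega$-regular objectives the assumption on the opponent always holds, and the size bound extends to infinite games (Corollary~\ref{cor:regular}).

It is natural to ask next for a lift for \emph{general} memory, which may read edges and depend on the arena. Kozachinskiy~\cite{Koz22a} asked whether a constant amount of it in one-player games implies at least finite-memory determinacy in two-player games. We show that it does not (Theorem~\ref{thm:nolift}). We also show that bounded general memory for both players in two-player games does not imply that a skeleton exists (Theorem~\ref{thm:ladder}), which solves Problems~1 and~3 of~\cite{Koz22b}.

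Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:charac} states the results and presents the counterexamples. Sections~\ref{sec:words} and~\ref{sec:merge} prove the main theorem, and Section~\ref{sec:discussion} discusses its limits.

\paragraph{Technical overview.} We start from an optimal strategy based on $\M_1\otimes\M_2$ and shrink it. Given two of its configurations that agree on the arena state and on the state of $\M_1$, we show that one of them can replace the other. If neither could, there would be two losing cycles, one made of paths from the first configuration to the second, and one made of paths in the other direction. The core of the proof is a lemma on words which turns them into a losing cycle that \emph{alternates} between the two kinds of paths. Such a cycle is already present in the original strategy, a contradiction. In this second stage, the skeleton $\M_2$ serves as a finite monoid in the analysis and never enters the strategy.

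\paragraph{Related work.} The closest result is due to Casares and Ohlmann~\cite{CO26}: an $\omega$-regular objective for which $\Pl1$ is memoryless in his finite one-player games is memoryless for him in all games. Their proof transforms parity automata. In~\cite{CO25}, they lift memory bounds for $\omega$-regular objectives from finite two-player games to infinite ones, and they show that the number of states of general memory does not lift from one-player games. One-sided characterizations for a given skeleton were known for regular reachability and safety objectives~\cite{BFRV23}.

Other extensions of~\cite{BLORV22} go in different directions: stochastic games~\cite{BORV21}, infinite arenas~\cite{BRV23}, and skeletons of size sublinear in the arena~\cite{Koz22a}. Their lifts use one skeleton for both players. A lift for memoryless strategies on vertex-colored arenas appears in~\cite{BL26}.

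Two ideas in our proof have precedents. Comparing two vertices by letting plays jump from one to the other underlies the work of Ohlmann~\cite{Ohl23} and the $\varepsilon$-completions of~\cite{CO26,CO25}. Reasoning on the set of losing cycles through rotation and concatenation goes back to Colcombet and Niwi\'nski~\cite{CN06}.

\section{Preliminaries}\label{sec:prelim}

We use the framework of~\cite{BLORV22}. Let $C$ be an arbitrary set of \emph{colors}.

\paragraph{Arenas.} An \emph{arena} is a tuple $\A=(S_1,S_2,E)$, where $S=S_1\uplus S_2$ is a finite set of states and $E\subseteq S\times C\times S$ is a finite set of edges, with at least one edge leaving each state. A \emph{history} is a finite path and a \emph{play} is an infinite one. The \emph{label} of a path is its sequence of colors. An arena is a \emph{one-player arena of $\Pl i$} if each state of the other player has exactly one outgoing edge.

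\paragraph{Strategies and memory.} A \emph{strategy} of $\Pl i$ maps each history ending in $S_i$ to an edge that extends it. A \emph{memory skeleton} is a tuple $\M=(M,\init,\delta)$, where $M$ is a finite set, $\init\in M$, and $\delta\colon M\times C\to M$. We extend $\delta$ to words and let $L_{m,m'}=\{w\in C^*\mid\delta(m,w)=m'\}$. The product $\M_1\otimes\M_2$ runs two skeletons in parallel.

A strategy is \emph{based on $\M$} if its choice after a history with label $w$ depends only on the last state and on $\delta(\init,w)$. It is \emph{memoryless} if it is based on the one-state skeleton. A strategy has \emph{$k$ states of general memory} if the same holds for an automaton with $k$ states that reads the edges of the arena instead of their colors.

\paragraph{Preference relations.} A \emph{preference relation} is a total preorder $\pref$ on $C^\omega$, with strict part $\spref$. Player $\Pl1$ uses ${\pref_1}={\pref}$ and $\Pl2$ uses the inverse relation ${\pref_2}={\pref^{-1}}$. We compare plays through their labels. For sets, $W\pref W'$ means that each word of $W$ is $\pref$ some word of $W'$, and $W\spref W'$ means that $W'\pref W$ fails. An \emph{objective} $W\subseteq C^\omega$ induces the relation with two classes in which the \emph{winning} words, those of $W$, are preferred. It is \emph{prefix-independent} if adding or removing a finite prefix never changes membership in $W$.

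\paragraph{Optimal strategies and equilibria.} A strategy $\sigma$ of $\Pl i$ is \emph{optimal from $s$} if, for every strategy $\sigma'$ of $\Pl i$ and every play $\pi$ from $s$ consistent with $\sigma$, some play $\pi'$ from $s$ consistent with $\sigma'$ satisfies $\pi'\pref_i\pi$. It is \emph{uniformly optimal} if it is optimal from all states. For an objective, this means that it wins from every state from which some strategy wins. A skeleton \emph{suffices for $\Pl i$} in an arena if he has a uniformly optimal strategy based on it.

A pair $(\sigma_1,\sigma_2)$ is a \emph{uniform Nash equilibrium} if the following holds for every state $s$, where $\theta_s$ is the label of the play that the pair produces from $s$. Every play $\pi$ from $s$ consistent with $\sigma_1$ satisfies $\theta_s\pref\pi$, and every play $\pi$ from $s$ consistent with $\sigma_2$ satisfies $\pi\pref\theta_s$.

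\paragraph{Monotony and selectivity.} For $K\subseteq C^*$, let $[K]$ be the set of infinite words all of whose prefixes are prefixes of words of $K$. Regular languages are taken over finite subsets of $C$.

\begin{defi}[\cite{BLORV22}]
Let $\M=(M,\init,\delta)$ be a skeleton. The relation $\pref$ is \emph{$\M$-monotone} if, for all $m\in M$, all $w,w'\in L_{\init,m}$ and all regular $K_1,K_2$,
\[
[wK_1]\spref[wK_2]\implies[w'K_1]\pref[w'K_2].
\]
It is \emph{$\M$-selective} if, for all $m\in M$, all $w\in L_{\init,m}$, all regular $K_1,K_2\subseteq L_{m,m}$ and all regular $K_3$,
\[
[w(K_1\cup K_2)^*K_3]\pref[wK_1^*]\cup[wK_2^*]\cup[wK_3].
\]
\end{defi}

We rely on the following results.

\begin{thm}[{\cite[Theorem~3.8, Corollary~5.5, Lemma~2.7]{BLORV22}}]\label{thm:known}
Let $\pref$ be a preference relation.
\begin{enumerate}
\item[(a)] A skeleton $\M$ suffices for $\Pl i$ in all his one-player arenas if and only if $\pref_i$ is $\M$-monotone and $\M$-selective.
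\item[(b)] If $\pref_i$ is $\M_i$-monotone and $\M_i$-selective for $i=1,2$, then every arena has a uniform Nash equilibrium whose strategies are based on $\M_1\otimes\M_2$.
\item[(c)] Both strategies of a uniform Nash equilibrium are uniformly optimal.
\end{enumerate}
\end{thm}

\section{Characterization}\label{sec:charac}

\subsection{Main results}

\begin{thm}[Equivalence]\label{thm:main}
Let $\pref$ be a preference relation and let $\M_1,\M_2$ be memory skeletons. The following are equivalent.
\begin{enumerate}
\item[(1)] For $i=1,2$, the skeleton $\M_i$ suffices for $\Pl i$ in all arenas.
\item[(2)] For $i=1,2$, the skeleton $\M_i$ suffices for $\Pl i$ in all his one-player arenas.
\item[(3)] For $i=1,2$, the relation $\pref_i$ is $\M_i$-monotone and $\M_i$-selective.
\item[(4)] Every arena has a uniform Nash equilibrium $(\sigma_1,\sigma_2)$ with $\sigma_1$ based on $\M_1$ and $\sigma_2$ based on $\M_2$.
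\end{enumerate}
\end{thm}

The main theorem of~\cite{BLORV22} is the case $\M_1=\M_2$. The new implication is from (3) to (4), and it rests on Proposition~\ref{prop:shrink}, proved in Section~\ref{sec:merge}.

\begin{proof}
Clearly (1) implies (2). By Theorem~\ref{thm:known}, (2) implies (3) and (4) implies (1).

Assume (3) and fix an arena. Theorem~\ref{thm:known}(b) gives a uniform Nash equilibrium based on $\M_1\otimes\M_2$. Let $\theta_s$ be the label of its play from $s$. By Proposition~\ref{prop:shrink}, $\Pl1$ has a strategy $\sigma_1$ based on $\M_1$ whose plays $\pi$ from each state $s$ satisfy $\theta_s\pref\pi$. Exchanging the players, $\Pl2$ has a strategy $\sigma_2$ based on $\M_2$ whose plays $\pi$ from each $s$ satisfy $\pi\pref\theta_s$. The play of $(\sigma_1,\sigma_2)$ from $s$ is then equivalent to $\theta_s$, so this pair is a uniform Nash equilibrium.
\end{proof}

The conclusion for $\Pl1$ does not mention $\M_2$, which gives the following one-sided form.

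\begin{cor}[One-sided lift]\label{cor:lift}
Assume that some skeleton suffices for $\Pl2$ in all his one-player arenas. Then a skeleton $\M$ suffices for $\Pl1$ in all arenas if and only if it does in all his one-player arenas, if and only if $\pref$ is $\M$-monotone and $\M$-selective.
\end{cor}

\subsection{Examples of application}

Consider the objective of visiting two target sets, studied in~\cite[Section~3.3]{BLORV22}. The analysis there gives a three-state skeleton for two-player games, and a two-state skeleton for the one-player games of $\Pl2$. By Theorem~\ref{thm:main}, the two-state skeleton suffices for $\Pl2$ in all games, with no further argument. The same applies to every $\omega$-regular objective.

\begin{cor}\label{cor:regular}
Let $C$ be finite, let $W\subseteq C^\omega$ be $\omega$-regular, and let $\M$ be a skeleton with $k$ states that suffices for $\Pl1$ in all his one-player arenas. Then $\M$ suffices for $\Pl1$ in all arenas. Moreover, whenever $\Pl1$ wins a game with objective $W$ from a vertex of a possibly infinite graph, he wins with a strategy based on a skeleton with at most $k$ states.
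\end{cor}

\begin{proof}
Parity games admit uniformly optimal memoryless strategies, so the skeleton underlying a deterministic parity automaton for $W$ suffices for $\Pl2$. Corollary~\ref{cor:lift} gives the first claim.

For the second claim we use the finite-to-infinite lift of~\cite{CO25}: for an $\omega$-regular objective, if skeletons with at most $k$ states let $\Pl1$ win all the finite games that he can win, then the same holds for arbitrary games. In that statement, edges may carry an extra color $\varepsilon$ that skeletons ignore. The winning words form the set $W^\varepsilon=\eta^{-1}(W)$, where $\eta$ erases $\varepsilon$. As $W^\varepsilon$ is $\omega$-regular, the first claim reduces our task to showing that $W^\varepsilon$ is $\M$-monotone and $\M$-selective.

For regular $K$, the set $[K]$ meets $W^\varepsilon$ if and only if $[\eta(K)]$ meets $W$. The direct implication is clear. Conversely, let $\beta\in[\eta(K)]$, and take an automaton for $K$ in which every state can reach a final state. Each prefix of $\beta$ is the image of the label of a run whose blocks of $\varepsilon$ are shorter than the number of states. K\H{o}nig's lemma gives a word of $[K]$ with image $\beta$.

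Now suppose that $[wK_1]\spref[wK_2]$ for $W^\varepsilon$. If $[K_1]$ is empty, monotony requires nothing. Otherwise $[wK_2]$ contains a winning word and $[wK_1]$ does not. This remains true after applying $\eta$ to the languages. Monotony of $W$ then shows that if $[w'K_1]$ contains a winning word, so does $[w'K_2]$. As $[w'K_2]\neq\emptyset$, we get $[w'K_1]\pref[w'K_2]$. For selectivity, the same transfer shows that if the left-hand side contains a winning word, so does the right-hand side. Finally, if the left-hand side is non-empty, then one of $K_1^*$, $K_2^*$, $K_3$ is infinite, so the right-hand side is non-empty.
\end{proof}

\subsection{Counterexamples to more general statements}

We now show that the role of skeletons in these results is essential. The first two examples use the following observation, where \emph{component} means strongly connected component.

\begin{lem}\label{lem:walk}
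Consider a prefix-independent objective and a one-player arena of $\Pl i$. Suppose that each component containing a play won by $\Pl i$ also contains a closed walk that leaves every state at most $k$ times and whose infinite repetition is won by $\Pl i$. Then $\Pl i$ has a uniformly optimal strategy with $k$ states of general memory.
\end{lem}

\begin{proof}
Fix one such walk in each of these components. The walks are pairwise disjoint. Every play ends up in one component, so $\Pl i$ can win only from states that can reach one of the walks. He follows a shortest path to their union, keeping his memory in its initial state $1$, and then repeats the walk he has reached. There, memory state $j$ indicates the $j$-th occurrence of the current state in the walk.
\end{proof}

\paragraph{Arena-dependent memory for the opponent.} In Corollary~\ref{cor:lift}, it is not enough that $\Pl2$ has finite-memory optimal strategies in his one-player arenas. The following example adapts a free group construction of Kozachinskiy~\cite{Koz24}.

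\begin{prop}\label{prop:free}
There is an objective for which, in their one-player arenas, $\Pl1$ has memoryless uniformly optimal strategies and $\Pl2$ has uniformly optimal strategies with finite general memory, but for which $\Pl1$ needs memory in some arena.
\end{prop}

\begin{proof}
Let $C=\{1,a,a^{-1},b,b^{-1}\}$, seen as a subset of the free group on $a$ and $b$. A word is winning if its prefixes take infinitely many values in the group. This objective is prefix-independent.

If all simple cycles of a component have value $1$, then each of its finite paths has the value of a simple path, so $\Pl1$ wins no play in it. Any other simple cycle is winning when repeated, as the group is torsion-free. A play won by $\Pl2$ visits some state twice with the same value, so it contains a closed walk of value $1$. Lemma~\ref{lem:walk} gives both one-player claims.

Now let $\Pl1$ own one state, with edges of color $1$ to two states of $\Pl2$. From the first, $\Pl2$ returns with color $a$ or $a^{-1}$, and from the second with $b$ or $b^{-1}$. By alternating between the two, $\Pl1$ prevents all cancellations and wins. Against a memoryless strategy, $\Pl2$ wins by alternating a letter and its inverse.
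\end{proof}

\paragraph{General memory does not lift.} The counterexample in~\cite[Section~3.4]{BLORV22} uses unbounded memory in one-player games. The next one uses a constant amount.

\begin{thm}\label{thm:nolift}
There is a prefix-independent objective over two colors such that
\begin{enumerate}
\item[(a)] each player has a uniformly optimal strategy with six states of general memory in each of his one-player arenas;
\item[(b)] in some arena with two states, $\Pl1$ wins, but not with finite general memory.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C=\{0,1\}$. A word is won by $\Pl2$ if it is ultimately periodic and its least eventual period is $2^j\ell$ with $j$ and $\ell$ both odd. All other words are won by $\Pl1$.

We claim that every finite strongly connected colored graph with at least one edge satisfies one of the following.
\begin{enumerate}
\item[(i)] For each player, it has a closed walk that leaves every vertex at most six times and whose repetition is won by this player.
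\item[(ii)] For each vertex $g$, all infinite paths from $g$ have the same label.
\end{enumerate}

Suppose that two simple cycles starting at the same vertex have labels $x$ and $y$ with $xy\ne yx$. By the theorem of Lyndon and Sch\"utzenberger~\cite{LS62}, an equation $x^iy^j=z^k$ with $i,j,k\ge2$ forces $xy=yx$. So neither $x^2y^2$ nor $x^3y^3$ is a proper power. Their infinite repetitions thus have least eventual periods $2|xy|$ and $3|xy|$. The exponents of $2$ in these numbers differ by one, so the two repetitions are won by different players. This gives (i).

Otherwise, for each vertex $g$, all simple cycles starting at $g$ yield the same infinite word $\alpha_g$ when repeated. Each edge $(g,c,g')$ lies on a simple cycle, so $\alpha_g=c\,\alpha_{g'}$. By induction, every finite path from $g$ is labeled by a prefix of $\alpha_g$. This gives (ii).

In case (ii), all plays of the graph have the same winner as the repetition of any simple cycle. So the claim and Lemma~\ref{lem:walk} prove (a).

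For (b), give one state to each player, with edges of both colors from each state to the other. Player $\Pl1$ wins by choosing a sequence of colors that is not ultimately periodic. Now fix a strategy of $\Pl1$ with finite general memory. Consider the finite graph of pairs (state, memory state) that can be reached when he follows it, and take a component that no edge leaves. It contains a vertex of $\Pl2$, which has outgoing edges of both colors, so (ii) fails. By (i), some play consistent with the strategy is won by $\Pl2$.
\end{proof}

\paragraph{Bounded general memory without a skeleton.} The last example uses the order underlying the Rope Ladder objective of~\cite{Koz22b}, with a different action and winning condition. The strategy of $\Pl1$ follows the method of~\cite{CFH14} for safety objectives.

\begin{thm}\label{thm:ladder}
There is a safety objective over four colors for which both players have uniformly optimal strategies with two states of general memory in all arenas, but for which no skeleton suffices for either player in all his one-player arenas.
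\end{thm}

\begin{proof}
Let $Q=(\mathbb N\times\{0,1\})\cup\{\bot\}$. We call $n$ the \emph{level} of $(n,b)$. Order $Q$ by making $\bot$ least and letting $(n,b)<(n',b')$ exactly when $n<n'$. The colors $\up,\dn,\mathsf f,\mathsf t$ act on $Q$ and fix $\bot$:
\begin{itemize}
\item $\up$ adds one to the level, and $\dn$ subtracts one, sending level $0$ to $\bot$;
\item $\mathsf f$ swaps $(0,0)$ and $(0,1)$, $\mathsf t$ sends $(0,0)$ to $\bot$, and both fix everything else.
\end{itemize}
These maps are monotone. A word is winning if none of its prefixes sends $(0,0)$ to $\bot$.

\emph{No skeleton.} Take a skeleton with $k$ states and let $d=k!$. For each color $c$, the words $c^k$ and $c^{k+d}$ act in the same way on the skeleton. Hence
\[
w=\up^k\dn^k\,\mathsf f\,\up^k\dn^k\qquad\text{and}\qquad w'=\up^{k+d}\dn^k\,\mathsf f\,\up^k\dn^{k+d}
\]
lead to the same memory state. They send $(0,0)$ to $(0,1)$ and to $(0,0)$, respectively. Of the continuations $\mathsf t\up^\omega$ and $\mathsf{ft}\up^\omega$, only the first is winning after $w$, and only the second after $w'$. So monotony fails for both players, and Theorem~\ref{thm:known}(a) applies.

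\emph{Two states for $\Pl1$.} Fix an arena. Let $\Lose(s)$ be the set of $q\in Q$ such that $\Pl2$ can force $\bot$ from state $s$ and value $q$. It is downward closed, and its complement has at most two minimal elements. Player $\Pl1$ maintains a \emph{virtual} value, which is one of these minimal elements for the current state and is at most the real value. It is initially $(0,0)$, and it is determined by the state and its second component. He plays a move that is safe for the virtual value. After each edge, he applies its color to the virtual value and lowers the result to a minimal element for the new state. The real value never becomes $\bot$.

\emph{Two states for $\Pl2$.} Give weights $1,-1,0,0$ to $\up,\dn,\mathsf f,\mathsf t$. By memoryless determinacy of energy games~\cite{BFLMS08}, the states are of two kinds. From those of the first kind, $\Pl1$ can keep the sum of weights above a constant. He then wins from all high levels, so $\Lose(s)$ is finite. On those of the second kind, one memoryless strategy of $\Pl2$ stays among such states and drives the sum to $-\infty$. There, $\Pl2$ uses this strategy.

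On states of the first kind, $\Pl2$ maintains a virtual value that is maximal in $\Lose(s)$ and at least the real value. There are at most two candidates, and the initial memory state designates one that is at least $(0,0)$ whenever $(0,0)\in\Lose(s)$. He plays a move that decreases the number of steps needed to force $\bot$ from the virtual value. After each edge, he applies its color to the virtual value and raises the result to a maximal element.

Suppose that the play stays in states of the first kind and the real value never becomes $\bot$. Colors preserve the difference between the virtual and real levels, and each strict raise increases it. This difference is bounded, so there are finitely many strict raises. After the last one, the number of steps needed to force $\bot$ decreases forever, which is impossible.
\end{proof}

\section{From two losing cycles to an alternating one}\label{sec:words}

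This section proves the lemma on words behind Theorem~\ref{thm:main}. Intuitively, $N$ below is the set of cycles that are bad for $\Pl1$. Condition (N2) will come from the selectivity of $\pref_1$, and (N4) from that of $\pref_2$.

\begin{lem}[Alternation]\label{lem:alt}
Let $A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_t\}$ be disjoint non-empty alphabets, let $\Sigma=A\cup B$, and let $\varphi\colon\Sigma^*\to T$ be a morphism to a finite monoid. Let $N\subseteq\Sigma^+$ be such that, for all $u,v\in\Sigma^+$:
\begin{enumerate}
\item[(N1)] if $uv\in N$, then $vu\in N$;
\item[(N2)] if $u\in N$ and $v\in N$, then $uv\in N$;
\item[(N3)] if $u^k\in N$ for some $k\ge1$, then $u\in N$;
\item[(N4)] if $uv\in N$ and $\varphi(u)=\varphi(v)$ is idempotent, then $u\in N$ or $v\in N$.
\end{enumerate}
If $a_1\cdots a_r\in N$ and $b_1\cdots b_t\in N$, then $N\cap(AB)^+\neq\emptyset$.
\end{lem}

We keep these hypotheses throughout the section, and we fix $n\ge1$ such that the $n$-th power of every element of $T$ is idempotent. We first collect four closure properties.

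\begin{lem}\label{lem:closure}
\begin{enumerate}
\item[(a)] If $u_1u_2\in N$ with $u_1,u_2\in\Sigma^*$, and $v\in N$, then $u_1vu_2\in N$.
\item[(b)] If $uv\in N$, then $u^nv^n\in N$.
\item[(c)] If $u_1\cdots u_k\in N$, where the $u_j$ are non-empty and have the same image under $\varphi$, then some $u_j$ is in $N$.
\item[(d)] Every word of $\Sigma^*$ is a prefix of a word of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (N1) and (N2), $u_2u_1v\in N$, and $u_1vu_2$ is a rotation of this word.

(b) Insert $uv$ between $u^j$ and $v^j$ for $j=1,\dots,n-1$, using (a).

(c) We use induction on $k$, the case $k=1$ being trivial. Let $\tau$ be the common image and let $v=u_2\cdots u_k$. By (b), $u_1^nv^n\in N$. Both $u_1^n$ and $v^n$ are mapped to the idempotent $\tau^n$. By (N4) and (N3), $u_1\in N$ or $v\in N$.

(d) This holds for the empty word. Suppose that $wz\in N$ and let $c$ be a letter. Some rotation $cy$ of $a_1\cdots a_r$ or of $b_1\cdots b_t$ starts with $c$. It is in $N$, so $wcyz\in N$ by (a).
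\end{proof}

The proof of Lemma~\ref{lem:alt} goes as follows. Suppose that no alternating word is in $N$. Take a family of words outside $N$, and a position in one of them where any letter of $A$ may be placed. Deleting the letter at this position cannot produce a word of $N$: otherwise, inserting copies of the result into $a_1\cdots a_r$ would give a word of $N$ in the original family. This allows one deletion per cycle. To allow any number of them, we separate the deletions by a suitable \emph{marker} word. Then all words become allowed between markers, which contradicts Lemma~\ref{lem:closure}(d).

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
Assume that $N\cap(AB)^+=\emptyset$, and let $F_0=(AB)^*$. Call a set $H\subseteq\Sigma^+$ \emph{clean} if $H^+\cap N=\emptyset$. Call a non-empty word $\mu$ a \emph{marker} if $\varphi(\mu)$ is idempotent and $\mu F_0\mu$ is clean. For example, $(a_1b_1)^n$ is a marker.

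Choose a marker $\mu$ whose image $e=\varphi(\mu)$ minimizes $|eTe|$. Then choose a set $F$ with $F_0\subseteq F\subseteq\Sigma^*$ that is maximal for inclusion among those for which $\mu F\mu$ is clean. It exists by Zorn's lemma, since each product involves finitely many words. Let $H=\mu F\mu$.

\medskip\noindent\emph{Step 1: $\varphi(f^n)=e$ for all $f\in H^+$.}
Let $z\in F$ and $\mu'=(\mu^2z\mu^2)^n$. As $F$ contains the empty word, we can write $\mu'=\mu g\mu$ with
\[
g=(\mu z\mu)(\mu\mu)(\mu z\mu)\cdots(\mu\mu)(\mu z\mu)\in H^+.
\]
For $y\in F_0$, we have $\mu'y\mu'=\mu\cdot g\,(\mu y\mu)\,g\cdot\mu\in\mu H^+\mu$. Since $\mu\mu\in H$, every product of such words is a rotation of a word of $H^+$, and so is not in $N$. Hence $\mu'$ is a marker.

Its image $e'=\varphi(\mu z\mu)^n$ lies in $eTe$, so $e'Te'\subseteq eTe$. By minimality the two sets are equal, so $e\in e'Te'$. Now $e'\in eTe$ gives $e'e=e'$, and $e\in e'Te'$ gives $e'e=e$. Thus $e'=e$.

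It follows that every element of $\varphi(H)$ is invertible in the monoid $eTe$, whose identity is $e$. So is $\varphi(f)$ for every $f\in H^+$. Then $\varphi(f)^n$ is an invertible idempotent, so it equals $e$.

\medskip
For the next two steps, let $Z\in\{A,B\}$ and $z_1,z_2\in\Sigma^*$ be such that $z_1Zz_2\subseteq F$. Let $d=\mu z_1z_2\mu$.

\medskip\noindent\emph{Step 2: $df\notin N$ for all $f\in H^*$.}
Suppose that $df\in N$. Then its rotation $v=z_2\mu f\mu z_1$ is in $N$. List the letters of $Z$ as $c_1,\dots,c_k$ so that $c_1\cdots c_k\in N$. By Lemma~\ref{lem:closure}(a), $c_1vc_2v\cdots c_kv\in N$. Moving the final $\mu z_1$ to the front gives
\[
(\mu z_1c_1z_2\mu)\,f\,(\mu z_1c_2z_2\mu)\,f\cdots(\mu z_1c_kz_2\mu)\,f\in N.
\]
This word is in $H^+$, a contradiction.

\medskip\noindent\emph{Step 3: $z_1z_2\in F$.}
By maximality of $F$, it is enough to show that $H\cup\{d\}$ is clean. Suppose that it is not. Since $H$ is clean, after a rotation we find in $N$ a word
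\[
w=df_1\,df_2\cdots df_k,\qquad k\ge1,\quad f_1,\dots,f_k\in H^*.
\]
Call $f_j$ \emph{neutral} if it is empty or $\varphi(f_j)=e$. Choose such a word and decomposition with the fewest non-neutral $f_j$.

If all $f_j$ are neutral, then $\varphi(df_j)=\varphi(d)$ for all $j$, because $d$ ends with $\mu$. By Lemma~\ref{lem:closure}(c), some $df_j$ is in $N$, which contradicts Step~2.

Otherwise, we may rotate $w$ so that $f_k$ is not neutral. Write $w=uf_k$, where $u=df_1\cdots df_{k-1}d$. By Lemma~\ref{lem:closure}(b),
\[
u^{n-1}\cdot(uf_k^n)\in N.
\]
By Step~1, $f_k^n$ is neutral, so $\varphi(uf_k^n)=\varphi(u)$. By Lemma~\ref{lem:closure}(c), $u\in N$ or $uf_k^n\in N$. Both words arise from $w$ by replacing $f_k$ with a neutral word. This contradicts the choice of $w$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $F_j$ be the set of words obtained from words of $F_0$ by deleting $j$ letters. Each $F_j$ is closed under replacing a letter of $A$ by another letter of $A$, and likewise for $B$. So every word of $F_{j+1}$ can be written as $z_1z_2$ with $z_1Zz_2\subseteq F_j$ for some $Z\in\{A,B\}$. By Step~3 and induction, $F_j\subseteq F$ for all $j$. Every word can be made alternating by inserting letters, so $F=\Sigma^*$.

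By Lemma~\ref{lem:closure}(d), $\mu\mu z\in N$ for some word $z$. Then $\mu z\mu\in N$ by (N1), although $\mu z\mu\in H$. This is a contradiction.
\end{proof}

\section{From the product skeleton to individual skeletons}\label{sec:merge}

Throughout this section, we assume that $\pref_i$ is $\M_i$-monotone and $\M_i$-selective for $i=1,2$, and we write $\M_1=(M,\init,\delta)$. We fix an arena $\A=(S_1,S_2,E)$ and a word $\theta_s\in C^\omega$ for each state $s$. A strategy of $\Pl1$ \emph{guarantees $\theta$} if $\theta_s\pref\pi$ for every state $s$ and every play $\pi$ from $s$ consistent with it. Our goal is the following.

\begin{prop}\label{prop:shrink}
If a strategy based on some skeleton guarantees $\theta$, then so does a strategy based on $\M_1$.
\end{prop}

\subsection*{Strategy graphs}

We represent strategies by graphs, on which vertices can be merged.

\begin{defi}
A \emph{strategy graph} is a finite colored graph $G$ in which every vertex $g$ has an outgoing edge, a state $\st(g)\in S$ and a memory state $\mem(g)\in M$, and such that:
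\begin{enumerate}
\item[(G1)] each $s\in S$ has a designated \emph{root} $\iota(s)$, with $\st(\iota(s))=s$ and $\mem(\iota(s))=\init$;
\item[(G2)] each edge $(g,c,g')$ satisfies $(\st(g),c,\st(g'))\in E$ and $\mem(g')=\delta(\mem(g),c)$;
\item[(G3)] if $\st(g)\in S_2$ and $(\st(g),c,s')\in E$, then there is an edge $(g,c,g')$ with $\st(g')=s'$.
\end{enumerate}
It is \emph{safe} if $\theta_s\pref\pi$ for every $s$ and every infinite path $\pi$ from $\iota(s)$.
\end{defi}

Two vertices $p\neq q$ are \emph{twins} if $\st(p)=\st(q)$ and $\mem(p)=\mem(q)$. In that case, let $G[p\to q]$ be obtained by deleting $p$ and its outgoing edges, redirecting to $q$ the remaining edges that entered $p$, and making $q$ the root in place of $p$ if $p$ was a root. This is again a strategy graph.

\begin{lem}[Merging]\label{lem:merge}
If $p$ and $q$ are twins in a safe strategy graph $G$, then $G[p\to q]$ or $G[q\to p]$ is safe.
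\end{lem}

We prove this lemma after introducing a way to compare histories.

\subsection*{Positions}

Fix $m\in M$. A \emph{lasso} is an ultimately periodic word of $C^\omega$, and a \emph{loop} is a non-empty word of $L_{m,m}$. A \emph{position} is a pair $\rho=(w,\vartheta)$ with $w\in L_{\init,m}$ and $\vartheta\in C^\omega$. It records a past and a threshold to be met. It \emph{accepts} a lasso $z$ if $\vartheta\pref wz$, and \emph{rejects} it otherwise. For $x\in L_{m,m}$, let $\rho x=(wx,\vartheta)$, so that $\rho x$ accepts $z$ exactly when $\rho$ accepts $xz$. We write $\rho\le\rho'$ if $\rho'$ accepts every lasso that $\rho$ accepts.

\begin{lem}\label{lem:positions}
Let $\rho=(w,\vartheta)$ be a position, $x$ and $y$ loops, and $z$ a lasso.
\begin{enumerate}
\item[(a)] The preorder $\le$ is total.
\item[(b)] If $\rho$ accepts $xz$, then it accepts $x^\omega$ or $z$.
\item[(c)] If $\rho$ accepts $(xy)^\omega$, then it accepts $x^\omega$ or $y^\omega$.
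\item[(d)] If $w$, $wx$ and $wy$ lead to the same state of $\M_2$ and $\rho$ rejects $(xy)^\omega$, then it rejects $x^\omega$ or $y^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For a lasso $z=uv^\omega$, the regular language $K_z=uv^*$ satisfies $[wK_z]=\{wz\}$.

(a) Suppose that $(w,\vartheta)$ accepts $z$ and rejects $z'$, while $(w',\vartheta')$ accepts $z'$ and rejects $z$. Then $wz'\spref wz$ and $w'z\spref w'z'$. This contradicts $\M_1$-monotony for $K_{z'}$ and $K_z$.

(b, c) By $\M_1$-selectivity, $[w\{x,y\}^*K_z]\pref\{wx^\omega,wy^\omega,wz\}$. The left-hand side contains $wxz$ and $w(xy)^\omega$. Take $y=x$ for (b) and $z=x^\omega$ for (c).

(d) The argument for (c), applied to $\pref_2$ and $\M_2$, shows that $wx^\omega\pref w(xy)^\omega$ or $wy^\omega\pref w(xy)^\omega$.
\end{proof}

\subsection*{Merging twins}

There are two ways in which redirecting $p$ to $q$ can fail: through a play that is redirected finitely often, or through one that is redirected infinitely often. Monotony lets us choose a direction in which the first kind of failure is impossible. We then show that, if both directions fail, both have a failure of the second kind. The alternation lemma rules this out.

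\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Suppose that neither graph is safe, and consider positions for $m=\mem(p)=\mem(q)$. Let $X$ be the set of labels of paths of $G$ from $q$ to $p$, and $Y$ that of paths from $p$ to $q$. By (G2), all these words are loops.

For $g\in\{p,q\}$, let $U_g$ be the set of positions that accept every lasso labeling an infinite path of $G$ from $g$. By definition,
\begin{equation}\label{eq:closed}
U_qX\subseteq U_p\qquad\text{and}\qquad U_pY\subseteq U_q.
\end{equation}
Both sets are upward closed for a total preorder, so one contains the other. By symmetry, assume that $U_p\subseteq U_q$. Then $U_pX\subseteq U_p$.

\medskip\noindent\emph{Step 1: some $\rho\in U_p$ rejects $v^\omega$ for some $v\in X^+$.}
For some $s$, the graph $G[p\to q]$ has an infinite path $\pi$ from the root of $s$ with $\pi\spref\theta_s$. View this graph as an arena in which $\Pl2$ owns all the vertices. By Theorem~\ref{thm:known}(a), he has an optimal strategy based on $\M_2$. Its play from the root of $s$ is an ultimately periodic sequence of edges, and is $\pref\pi$. So we may assume that $\pi$ is ultimately periodic.

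Cut $\pi$ after each edge that is not an edge of $G$, and also at its start if $\iota(s)=p$ in $G$. There is at least one cut, since $G$ is safe. The label $u$ of the first piece labels a path of $G$ from $\iota(s)$ to $p$. The labels of the other finite pieces are in $X$. So the label of $\pi$ has one of the forms
\[
uxz\qquad\text{or}\qquad uxv^\omega,
\]
where $x\in X^*$, $v\in X^+$, and $z$ is a lasso labeling a path of $G$ from $q$. As $G$ is safe, $(u,\theta_s)\in U_p$. Hence $\rho=(ux,\theta_s)$ is in $U_p\subseteq U_q$, which excludes the first form. Thus $\rho$ rejects $v^\omega$.

\medskip\noindent\emph{Step 2: $U_p=U_q$.}
Suppose that $\rho'\in U_q\setminus U_p$. Then $\rho'$ rejects some lasso $z$ labeling a path from $p$. By~\eqref{eq:closed} and $U_pX\subseteq U_p$, we have $\rho'v\in U_p$, so $\rho'$ accepts $vz$. By Lemma~\ref{lem:positions}(b), $\rho'$ accepts $v^\omega$. But $\rho'\le\rho$, because $U_p$ is upward closed and contains $\rho$ and not $\rho'$. So $\rho$ accepts $v^\omega$, a contradiction.

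\medskip
Write $U=U_p=U_q$. By~\eqref{eq:closed}, $U$ is closed under appending words of $X\cup Y$. Step~1 now also applies with $p$ and $q$ exchanged, so some position of $U$ rejects $(v')^\omega$ for some $v'\in Y^+$.

\medskip\noindent\emph{Step 3: applying the alternation lemma.}
Write $v=x_1\cdots x_r$ and $v'=y_1\cdots y_t$ with $x_j\in X$ and $y_j\in Y$. Let $A$, $B$ and $\Sigma$ be as in Lemma~\ref{lem:alt}, and let $h\colon\Sigma^*\to C^*$ be the morphism with $h(a_j)=x_j$ and $h(b_j)=y_j$. Let $T$ be the monoid of maps from the states of $\M_2$ to themselves, composed from left to right, and let $\varphi(f)$ be the map induced by reading $h(f)$. Define
\[
N=\{f\in\Sigma^+\mid\text{some position of $U$ rejects }h(f)^\omega\}.
\]
This set contains $a_1\cdots a_r$ and $b_1\cdots b_t$, and it clearly satisfies (N3). We check the other conditions for $f,f'\in\Sigma^+$.
\begin{itemize}
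\item[(N1)] If $\xi\in U$ rejects $h(ff')^\omega$, then $\xi h(f)\in U$ rejects $h(f'f)^\omega$.
\item[(N2)] Suppose that two positions of $U$ reject $h(f)^\omega$ and $h(f')^\omega$, respectively. By Lemma~\ref{lem:positions}(a), the smaller one rejects both. By Lemma~\ref{lem:positions}(c), it rejects $h(ff')^\omega$.
\item[(N4)] Suppose that $\xi\in U$ rejects $h(ff')^\omega$ and that $\varphi(f)=\varphi(f')=e$ is idempotent. Then $\xi'=\xi h(ff')\in U$ also rejects $h(ff')^\omega$. The state of $\M_2$ reached by the first component of $\xi'$ is in the image of $e$, so reading $h(f)$ or $h(f')$ leaves it unchanged. By Lemma~\ref{lem:positions}(d), $\xi'$ rejects $h(f)^\omega$ or $h(f')^\omega$.
\end{itemize}
By Lemma~\ref{lem:alt}, some $f\in(AB)^+$ is in $N$. But $h(f)$ labels a closed walk of $G$ at $q$, which goes alternately from $q$ to $p$ and from $p$ to $q$. So every position of $U=U_q$ accepts $h(f)^\omega$, a contradiction.
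\end{proof}

\subsection*{Strategies based on $\M_1$}

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
Let $\sigma$ be based on a skeleton $\M'$ and guarantee $\theta$. Take the product of $\A$ with $\M_1$ and $\M'$, and at the vertices of $\Pl1$ keep only the edge chosen by $\sigma$. As roots, take the vertices in which both skeletons are in their initial states. This is a safe strategy graph. Each application of Lemma~\ref{lem:merge} removes a vertex, so we eventually obtain a safe strategy graph $G$ without twins.

Define a strategy based on $\M_1$ as follows. For $s\in S_1$ and $m\in M$, there is at most one vertex $g$ with $\st(g)=s$ and $\mem(g)=m$. If there is one, fix an edge $(g,c,g')$ and play $(s,c,\st(g'))$. Otherwise, play any fixed edge. By (G1)--(G3) and induction, every history from a state $s$ that is consistent with this strategy is the image of a path of $G$ from $\iota(s)$. This path ends in the unique vertex that carries the current state and the current memory state. Hence every consistent play from $s$ has the label of an infinite path from $\iota(s)$. Since $G$ is safe, the strategy guarantees $\theta$.
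\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Applicability.} Theorem~\ref{thm:main} has the same hypotheses as the lifting corollary of~\cite{BLORV22}, so it applies wherever that corollary does, including to quantitative preference relations. To determine the skeletons that suffice for one player, it is enough to study his one-player games and to know that the opponent has some skeleton, however large. Since an arena uses finitely many colors, one can also restrict the preference relation to those colors first. The skeleton of the opponent may therefore depend on the finite set of colors in use.

\paragraph{Limits and future work.} We do not characterize arena-dependent finite-memory determinacy. Theorem~\ref{thm:nolift} shows that it cannot be inferred even from constant general memory in one-player games. Three more specific questions remain open.

First, the lift holds when both players have skeletons, and it fails when both only have bounded general memory. We do not know whether Corollary~\ref{cor:lift} remains true in the mixed case, where $\Pl1$ has a skeleton and $\Pl2$ has bounded general memory in his one-player games.

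Second, we do not know whether Corollary~\ref{cor:lift} extends to an opponent whose skeletons grow sublinearly with the arena, as in~\cite{Koz22a}.

Third, we do not claim that the constant six in Theorem~\ref{thm:nolift} is optimal. By~\cite{GZ05}, it cannot be lowered to one.

\end{document}
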